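\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\done}{\hfill$\square$\medskip}

\title{Blocking measures for asymmetric exclusion processes\\
via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferrari, Lebowitz and Speer showed that an exclusion process on $\Z$ has an
invariant blocking measure if its rates compare favorably with those of a
process which has one. We give a short, self-contained proof of their theorem.
The jumps are labeled so that each label acts as an order preserving map, and
a maximum principle then compares the resolvents of the two processes. No
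coupling is constructed, explosions need no separate treatment, and the rates
need not be bounded.

\medskip\noindent
{\bf Key words:} exclusion process, blocking measure, stochastic comparison,
resolvent.

\noindent
{\bf AMS Classification:} Primary: 60K35, Secondary: 60J27, 60E15.
\end{abstract}

\section{Introduction}\label{Introduction}

Let $\eta_t$ be an exclusion process on $\Z$ whose generator is
\begin{equation}\label{gen}
 Lf(\eta)=\sum_{x,y\in\Z}p(x,y;\eta)\,[f(\eta^{x,y})-f(\eta)].
\end{equation}
The configuration $\eta^{x,y}$ comes from $\eta\in\{0,1\}^\Z$ by exchanging
the values at $x$ and $y$. The rate $p(x,y;\eta)\ge0$ vanishes unless $\eta$
has a particle at $x$ and a hole at $y$, that is, $\eta(x)=1$ and $\eta(y)=0$.

We work on the countable set $\X$ of {\it blocking configurations}, those
which equal $0$ far to the left and $1$ far to the right. It is the disjoint
union over $n\in\Z$ of the sets
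\begin{equation}\label{Xn}
 \X_n=\Bigl\{\eta\in\X:\ \sum_{x\le n}\eta(x)=\sum_{y>n}(1-\eta(y))\Bigr\}.
\end{equation}
A {\it blocking measure} is a probability measure on $\X$. Our only standing
assumption on the rates is
\begin{equation}\label{finite}
 q(\eta):=\sum_{x,y}p(x,y;\eta)<\infty\qquad\hbox{for all }\eta\in\X.
\end{equation}

Most of what is known concerns rates of the form
\begin{equation}\label{STI}
 p(x,y;\eta)=a(y-x)\,\eta(x)(1-\eta(y)).
\end{equation}
For nearest neighbor jumps with a drift to the right there are invariant
blocking measures of product form \cite{Ligg}. Bramson and Mountford \cite{BM}
proved existence whenever $a$ has finite range and positive mean. Bramson,
Liggett and Mountford \cite{BLM} showed that, for irreducible $a$ of positive
mean, existence fails if $\sum_{x<0}x^2a(x)=\infty$.

For general rates, Ferrari, Lebowitz and Speer \cite{FLS} proved a comparison
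theorem, stated below as Theorem~\ref{main}. It involves a second process
$\bar\eta_t$ with rates $\bar p$, also subject to \eqref{finite}; objects
attached to this process will carry a bar. When both sets of rates have the
form \eqref{STI}, the theorem reads as follows.

\begin{thm}[\cite{FLS}]\label{special}
Let $p$ and $\bar p$ be given by \eqref{STI} with kernels $a$ and $\bar a$
such that
\begin{equation}\label{kernels}
 a(k)\ge\bar a(l)\quad\hbox{and}\quad a(-l)\le\bar a(-k)
 \qquad\hbox{for }0<k\le l.
\end{equation}
If $\bar\eta_t$ admits an invariant blocking measure, then $\eta_t$ admits one
too.
\end{thm}

The proof in \cite{FLS}, the only one we know, builds both processes from two
families of marked Poisson clocks, one for each direction of jump. A
five-part lemma on interfaces and a six-case induction over the jump times
show that this coupling preserves a partial order. One must then exclude
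explosions and apply the ergodic theorem to the comparison process.

We keep from \cite{FLS} the partial order, the idea of matching jumps through
the ranks of a particle and a hole, and the plan of deducing tightness from
domination. Two changes shorten the argument. First, we rank the target hole
{\it after} the jumping particle has been removed. Every jump, in either
direction, is then a composition of two deletions from ordered lists, and its
monotonicity is evident. Second, we compare resolvents directly, through a
monotone envelope. This replaces the construction of the coupling, the
induction, the argument about explosions and the ergodic theorem.

The general tools in the second step are not new. Comparison of Markov chains
through their generators goes back to Kirstein \cite{Kir} and Massey
\cite{Mas}; Chen \cite{Chen} explains the care needed when explosions are
possible. Monotone envelopes occur in Strassen's work \cite{Str} and, as
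relational conjugates, in Leskel\"a's \cite{Les}. Showing that an envelope is
a supersolution by examining a point of contact is a familiar device in the
theory of viscosity solutions \cite{CIL}. The final limit is the
Krylov--Bogolyubov argument. We prove what we need of all these.

Section~\ref{Construction} recalls the definition of the process and a
standard property of its resolvent. Section~\ref{Order} introduces the order
and the labeling of jumps. The comparison theorem is stated and proved in
Section~\ref{Result}, and Section~\ref{Application} illustrates it.

\section{The process and its resolvent}\label{Construction}

By \eqref{finite} the rates define a Markov chain on $\X$, which leaves $\eta$
at rate $q(\eta)$ and goes to $\eta^{x,y}$ with probability
$p(x,y;\eta)/q(\eta)$. Let $\tau_0=0$, let $\tau_k$ be the time of the $k$th
jump (infinite if there is none), and let $\tau_\infty=\lim_k\tau_k$. As in
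\cite{FLS}, the process is defined up to time $\tau_\infty$, which may be
finite. Its sub-Markovian semigroup and normalized resolvent are
\begin{equation}
 P_tf(\eta)=\E_\eta[f(\eta_t);\,t<\tau_\infty],\qquad
 G_\lambda=\int_0^\infty\lambda e^{-\lambda t}P_t\,dt,\quad\lambda>0.
\end{equation}
A blocking measure $\mu$ is {\it invariant} if $\mu P_t=\mu$ for all $t\ge0$;
in particular the process started from $\mu$ does not explode. Note that
\eqref{gen} converges absolutely for every bounded $f$ on $\X$.

The following minimality property is classical and is due to Feller
\cite{Fel}.

\begin{lemma}\label{minimal}
Let $f\ge0$ be bounded and let $u=G_\lambda f$. Then $Lu=\lambda(u-f)$, and
$u\le v$ for every bounded $v\ge0$ with $Lv\le\lambda(v-f)$.
\end{lemma}

\proof Put
$u_k(\eta)=\E_\eta\int_0^{\tau_k}\lambda e^{-\lambda t}f(\eta_t)\,dt$, so that
$u_0=0$ and $u_k\uparrow u$. Conditioning on the first jump gives
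\[
 (\lambda+q(\eta))\,u_{k+1}(\eta)
 =\lambda f(\eta)+\sum_{x,y}p(x,y;\eta)\,u_k(\eta^{x,y}).
\]
The limit $k\to\infty$ is the first assertion. The hypothesis on $v$ is this
same relation with $v$ on both sides and $\ge$ in place of $=$, so $u_k\le v$
by induction. \done

\section{An order relation and monotone moves}\label{Order}

For $\eta\in\X$, list the particles from left to right as
$x_0(\eta)<x_1(\eta)<\cdots$ and the holes from right to left as
$y_0(\eta)>y_1(\eta)>\cdots$. Following \cite{FLS}, write $\eta\prec\bar\eta$
when
\begin{equation}\label{order}
 x_i(\eta)\ge x_i(\bar\eta)\ \hbox{ for all }i,\qquad
 y_j(\eta)\le y_j(\bar\eta)\ \hbox{ for all }j.
\end{equation}
A function $f$ is {\it decreasing} if $\eta\prec\bar\eta$ implies
$f(\eta)\ge f(\bar\eta)$, and $F\subset\X$ is a {\it lower set} if $\one_F$ is
decreasing. The sets
\begin{equation}\label{Fm}
 F_m=\{\eta\in\X:\ x_0(\eta)\ge-m,\ y_0(\eta)\le m\}
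\end{equation}
are finite lower sets and increase to $\X$. In particular, each configuration
has finitely many predecessors.

Let $N_\eta(z)$ be the number of particles in $(-\infty,z]$ and $H_\eta(z)$
the number of holes in $(z,\infty)$. The two halves of \eqref{order} say,
respectively, that $N_\eta\le N_{\bar\eta}$ and $H_\eta\le H_{\bar\eta}$.
Since $N_\eta-H_\eta$ grows by one at each site,
\begin{equation}\label{count}
 \eta\in\X_n\quad\Longleftrightarrow\quad
 N_\eta(z)-H_\eta(z)=z-n\ \hbox{ for all }z.
\end{equation}
We read off three facts from \eqref{count}.
\begin{itemize}
\item[(a)] Comparable configurations lie in the same $\X_n$ (let
$z\to\pm\infty$). Within one $\X_n$, each half of \eqref{order} implies the
other.
\item[(b)] Emptying an occupied site takes $\X_n$ into $\X_{n+1}$, and filling
a hole takes $\X_n$ into $\X_{n-1}$.
\item[(c)] Moving a particle to a hole on its right lowers $N_\eta$, and hence
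lowers the configuration. Moving it to a hole on its left raises the
configuration.
\end{itemize}

Let $A_i\eta$ be $\eta$ with the site $x_i(\eta)$ emptied, and let $B_j\eta$
be $\eta$ with the site $y_j(\eta)$ filled.

\begin{lemma}\label{monotone}
The maps $A_i$ and $B_j$ preserve the order $\prec$.
\end{lemma}

\proof Let $\eta\prec\bar\eta$. The map $A_i$ deletes entry $i$ from both
lists of particles, so these lists remain ordered term by term. By (a) and
(b), $A_i\eta\prec A_i\bar\eta$. For $B_j$, use the lists of holes. \done

The order preserving map $T_{ij}=B_jA_i$ picks up particle $i$ and puts it
down in hole $j$ of what remains:
\begin{equation}\label{T}
 T_{ij}\eta=\eta^{x,y},\qquad x=x_i(\eta),\quad y=y_j(A_i\eta).
\end{equation}
As $(i,j)$ varies, every possible jump from $\eta$ occurs exactly once. The
remaining labels have $y=x$; they leave $\eta$ unchanged and have rate zero.
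Thus, for bounded $f$,
\begin{equation}\label{labels}
 Lf(\eta)=\sum_{i,j\ge0}p\bigl(x_i(\eta),y_j(A_i\eta);\eta\bigr)\,
 [f(T_{ij}\eta)-f(\eta)].
\end{equation}

\section{Statement and proof of the comparison theorem}\label{Result}

The existence assertion below is Theorem 4.1 of \cite{FLS}, where the rates
are also assumed to be bounded and continuous in the configuration. The last
inequality is implicit in the proof given there.

\begin{thm}\label{main}
Assume that for all $\eta\prec\bar\eta$, and all sites with
$\eta(x)=\bar\eta(\bar x)=1$ and $\eta(y)=\bar\eta(\bar y)=0$,
\begin{align}
 \bar x\le x<y\le\bar y\quad&\Longrightarrow\quad
   p(x,y;\eta)\ge\bar p(\bar x,\bar y;\bar\eta),\label{right}\\
 y\le\bar y<\bar x\le x\quad&\Longrightarrow\quad
   p(x,y;\eta)\le\bar p(\bar x,\bar y;\bar\eta).\label{left}
\end{align}
If $\bar\eta_t$ has an invariant blocking measure $\bar\mu$, then $\eta_t$ has
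an invariant blocking measure $\mu$. It can be chosen so that
$\mu(F)\ge\bar\mu(F)$ for every lower set $F$.
\end{thm}

Theorem~\ref{special} follows on taking $k$ and $l$ to be the shorter and the
longer of the two jump lengths in \eqref{right} or \eqref{left}.

\begin{lemma}\label{compare}
Under \eqref{right} and \eqref{left}, $\bar G_\lambda f\le G_\lambda f$ for
every $\lambda>0$ and every bounded decreasing $f\ge0$.
\end{lemma}

\proof Let $u=G_\lambda f$ and define
\[
 v(\bar\eta)=\min\{u(\eta):\ \eta\prec\bar\eta\},
\]
a minimum over a finite set. Then $v$ is decreasing and $0\le v\le u$. Fix
$\bar\eta$, and let $\eta\prec\bar\eta$ attain the minimum. Since
$v(\bar\eta)\le v(\eta)\le u(\eta)=v(\bar\eta)$, these three values coincide.
We claim that
\begin{equation}\label{chain}
 \bar Lv(\bar\eta)\ \le\ Lv(\eta)\ \le\ Lu(\eta)
 \ =\ \lambda\bigl(u(\eta)-f(\eta)\bigr)
 \ \le\ \lambda\bigl(v(\bar\eta)-f(\bar\eta)\bigr).
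\end{equation}
As $\bar\eta$ is arbitrary, Lemma~\ref{minimal} for $\bar L$ will then give
$\bar G_\lambda f\le v\le u$, which is the assertion.

The second inequality in \eqref{chain} holds because $v\le u$ with equality at
$\eta$. The equality is Lemma~\ref{minimal}, and the last inequality holds
because $f$ is decreasing.

We check the first inequality term by term in \eqref{labels}. Fix $(i,j)$, let
$x,y$ and $\bar x,\bar y$ be the sites which \eqref{T} assigns to $\eta$ and
$\bar\eta$, and let $r$ and $\bar r$ be the corresponding rates
$p(x,y;\eta)$ and $\bar p(\bar x,\bar y;\bar\eta)$. Put
\[
 \Delta=v(T_{ij}\eta)-v(\eta),\qquad
 \bar\Delta=v(T_{ij}\bar\eta)-v(\bar\eta).
\]
By Lemma~\ref{monotone} and the equality $v(\eta)=v(\bar\eta)$,
\[
 \bar x\le x,\qquad y\le\bar y,\qquad\bar\Delta\le\Delta.
\]
We need $\bar r\bar\Delta\le r\Delta$. This is clear if
$\bar\Delta\le0\le\Delta$. Otherwise $\Delta$ and $\bar\Delta$ are both
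positive or both negative. If they are positive, then by (c) both particles
move strictly to the right, and \eqref{right} gives $\bar r\le r$. If they are
negative, both move strictly to the left, and \eqref{left} gives
$\bar r\ge r$. Either way $\bar r\bar\Delta\le\bar r\Delta\le r\Delta$. \done

\noindent{\bf Proof of Theorem~\ref{main}.}
Set $\mu_\lambda=\bar\mu G_\lambda$, a measure on $\X$ of mass at most one.
For a lower set $F$, Lemma~\ref{compare} and the invariance of $\bar\mu$ give
\[
 \mu_\lambda(F)=\int G_\lambda\one_F\,d\bar\mu
 \ \ge\ \int\bar G_\lambda\one_F\,d\bar\mu=\bar\mu(F).
\]
Taking $F=F_m$ shows that the $\mu_\lambda$ are probability measures and form
a tight family on the countable set $\X$. Along some sequence $\lambda\to0$
they therefore converge in $\ell^1(\X)$ to a blocking measure $\mu$, and
$\mu(F)\ge\bar\mu(F)$ for every lower set. Finally, for each $t\ge0$ the
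measure
\[
 \mu_\lambda-e^{-\lambda t}\mu_\lambda P_t
 =\int_0^t\lambda e^{-\lambda s}\,\bar\mu P_s\,ds
\]
has mass at most $\lambda t$. Since $P_t$ is a contraction of $\ell^1(\X)$,
the limit $\lambda\to0$ gives $\mu=\mu P_t$. \done

We remark that in \cite{FLS} the order is introduced on $\X_0$, and the other
$\X_n$ are reached by translation. For continuous rates, as assumed there, it
makes no difference whether \eqref{right} and \eqref{left} are imposed on
$\X_0$ or on $\X$. Indeed, given $\eta\prec\bar\eta$ in $\X_n$, fill the same
$n$ sites far to the left in both if $n>0$, or empty the same $|n|$ sites far
to the right if $n<0$. This leaves $N_{\bar\eta}-N_\eta$ unchanged and yields
an ordered pair in $\X_0$. The pair converges to $(\eta,\bar\eta)$ as the
sites recede, and the inequalities pass to the limit.

\section{An application}\label{Application}

We illustrate the last assertion of Theorem~\ref{main} with the example of
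\cite[Theorem 5.1]{FLS}. Let $p$ have the form \eqref{STI}, put
$\bar a(k)=\min_{0<l\le k}a(l)$ for $k>0$, and suppose that for some
$0<\alpha<1$,
\[
 a(-k)\le\bar a(-k):=\alpha^k\bar a(k)\qquad\hbox{for all }k>0.
\]
Then \eqref{kernels} holds. The product measure $\bar\mu$ with density
$1/(1+\alpha^x)$ at $x$ is a reversible blocking measure for the kernel
$\bar a$ \cite[Section 1]{FLS}. Hence $\eta_t$ has an invariant blocking
measure $\mu$, and for $m\ge0$,
\[
 \mu(\X\setminus F_m)\le\bar\mu(\X\setminus F_m)
 \le2\sum_{k>m}\alpha^k=\frac{2\alpha^{m+1}}{1-\alpha}.
\]
Under $\mu$, the width of the region in which particles and holes are mixed
thus has an exponential tail.

\end{document}
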